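\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MP}{\mathscr{M}_{\mathbb{P}}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{Aggregate Convexity in Risk Sharing:\\ Sharp Conditions and Arbitrary Beliefs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

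\begin{document}
\maketitle

\begin{abstract}
We study when risk sharing among a non-atomic measure space of agents with non-convex risk measures has a convex value function. We show that it suffices for one coalition of positive measure to be continuous from above, with no condition on the other agents. It also suffices for each agent to respect first order stochastic dominance under a belief of their own, with no continuity, no risk aversion, and no agreement between beliefs. Some assumption is needed: convexity holds for all preferences if and only if the space of payoffs is finite dimensional or the agent space is saturated. On the unit interval of agents, a convex risk measure with the Fatou property convexifies every economy in which a coalition uses it if and only if it is continuous from above. We also prove dual representations of the value function, and a second welfare theorem which assumes neither its convexity nor its finiteness.
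\end{abstract}

\section{Introduction}\label{sec:intro}

Agents who hold risky positions can often lower their total risk by trading. Suppose the agents form a non-atomic measure space $(A,\mathscr{A},\mu)$, and agent $a$ evaluates bounded losses on $(\Omega,\mathscr{F},\PP)$ by a risk measure $\varrho_a$. The least total risk at which an aggregate loss $\cX$ can be carried is
\begin{equation}\label{eq:value}
V(\cX)=\inf\left\{\int_A\varrho_a(X_a)\,\mu(da):\int_AX_a\,\mu(da)=\cX\right\},
\end{equation}
where the constraint is a Gelfand integral. This model is due to Melnikov \cite{mel-general}, who calls $V$ the integral infimal convolution of $(\varrho_a)_{a\in A}$.

Many risk measures in use are not convex. For finitely many agents they have been treated class by class; see Embrechts, Liu, and Wang \cite{elw} for quantiles, and Mao and Wang \cite{maowang} and Liebrich \cite{liebrich} for consistent risk measures. With a continuum of agents, one may hope that aggregation restores convexity, as it does in finite dimensions by the theorem of Richter \cite{richter}.

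Melnikov \cite{mel} confirmed this hope in four cases. Provided it is finite, $V$ is convex if $\mathscr{F}$ is finite; if all agents share one positively homogeneous risk measure with the Lebesgue property (this builds on Wang \cite{wang}); or if $\mu$ is saturated. In the remaining case, which is the main one, $\PP$ is non-atomic, $a\mapsto\varrho_a(0)$ is integrable, and each $\varrho_a$ has the Lebesgue property and is consistent with second order stochastic dominance under one of finitely many beliefs equivalent to $\PP$. Our first result removes most of these assumptions, in two different ways.

\begin{mainthm}\label{thm:A}
If $V$ is finite, it is a convex risk measure under either of the following conditions.
\begin{enumerate}
\item The agents in some set of positive measure are continuous from above.
\item Almost every agent $a$ respects first order stochastic dominance under some probability measure $\QQ_a\ll\PP$.
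\end{enumerate}
\end{mainthm}

The first condition (Theorem \ref{thm:above}) covers all the cases of \cite{mel} other than the saturated one. The second (Theorem \ref{thm:law}) involves no continuity and allows each agent a different belief. If $\PP$ is non-atomic, it says only that $\varrho_a$ is law invariant under $\QQ_a$.

One would like to drop the assumptions on preferences altogether. This is impossible, and the exceptions can be identified exactly (Theorem \ref{thm:sharp} and Corollary \ref{cor:dichotomy}).

\begin{mainthm}\label{thm:B}
Every finite value function on given spaces of agents and states is convex if and only if $L^\infty(\PP)$ is finite dimensional or $\mu$ is saturated. Moreover, let the agents outside a non-saturated coalition $C$, where $\mu(A\setminus C)>0$, use a convex risk measure $\varrho$ with the Fatou property. Then $V$ is convex for every choice of preferences on $C$ that makes it finite if and only if $\varrho$ is continuous from above.
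\end{mainthm}

Convexity is useful mainly because it leads to prices. Under the first condition of Theorem \ref{thm:A}, $V$ has the Lebesgue property. Under the second, with $\PP$ non-atomic and $a\mapsto\varrho_a(0)$ integrable, we show that $V$ has the Fatou property, even if no agent does (Theorem \ref{thm:fatou}). Subject to a mild regularity condition, both cases give
\[
V(\cX)=\sup_{\QQ\ll\PP}\left(\EE^{\QQ}(\cX)-\int_A\varrho_a^*(\QQ)\,\mu(da)\right).
\]

Our starting point is the approximate Lyapunov theorem of Uhl \cite{uhl}. It lets us mix two allocations with an error that is small in probability, but not in $L^\infty$. Approximate convexity of this kind is a familiar tool; see Bewley \cite{bewley73} for large economies over $L^\infty$, Flores-Baz\'an and Hantoute \cite{fbh} for closures of value functions, and Kalogerias and Pougkakiotis \cite{kp} for risk-constrained optimization. The task here is to remove the error. Agents who are continuous from above can simply absorb it. Law invariant agents must be compensated on other events, and we arrange this so that in each state only a few agents are being paid.

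The paper is organized as follows. The model is set out in \S\ref{sec:frame}. The two parts of Theorem \ref{thm:A} are treated in \S\ref{sec:above} and \S\ref{sec:law}, and Theorem \ref{thm:B} in \S\ref{sec:sharp}. Duality is the subject of \S\ref{sec:dual}, and \S\ref{sec:welfare} applies it to the second welfare theorem. The longer proofs are in the appendices.

\section{The Framework}\label{sec:frame}

We use the setting of \cite{mel}. The agent space $(A,\mathscr{A},\mu)$ is complete, finite, and non-atomic. After rescaling, $\mu(A)=1$. A \emph{coalition} is a measurable set of positive measure. The probability space $(\Omega,\mathscr{F},\PP)$ is separable, and we fix a countable algebra $\mathscr{F}_0$ which is $\PP$-dense in $\mathscr{F}$. We write $L^p=L^p(\PP)$, $\|\cdot\|$ for the norm of $L^\infty$, $x_+=x\vee0$, and $\MP$ for the set of probability measures $\QQ\ll\PP$. Positive values are losses.

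\subsection{Allocations}

An \emph{allocation} is a map $X=(X_a)_{a\in A}$ into $L^\infty$ such that $a\mapsto\EE^{\PP}(X_a\cY)$ is measurable for each $\cY\in L^1$. By the Pettis measurability theorem, this is the same as Borel measurability of $X$ as a map into the separable space $L^1$. Hence allocations are stable under sums, products, lattice operations, and countable pasting, and $a\mapsto\|X_a\|$ is measurable. We call $X$ \emph{bounded} if $\sup_a\|X_a\|<\infty$.

An allocation is (Gelfand) \emph{integrable} if all the functions $a\mapsto\EE^{\PP}(X_a\cY)$ are integrable. Then $\int_BX\,d\mu\in L^\infty$ is defined by $\EE^{\PP}(\cY\int_BX\,d\mu)=\int_B\EE^{\PP}(X_a\cY)\,\mu(da)$. The closed graph theorem, applied to the map $\cY\mapsto\EE^{\PP}(X_\cdot\cY)\in L^1(\mu)$, gives $\kappa(X)<\infty$ with
\begin{equation}\label{eq:kappa}
\Big\|\int_AfX\,d\mu\Big\|\leq\kappa(X)\quad\text{for all measurable }f:A\to[-1,1].
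\end{equation}
We also use the following consequence of monotone convergence. Suppose $G^k\geq0$ are integrable allocations, only finitely many $G^k_a$ are non-zero for each $a$, and $\sum_k\int_AG^k\,d\mu\in L^\infty$. Then $\sum_kG^k$ is integrable, and can be integrated term by term.

\subsection{Risk Measures}

A \emph{risk measure} is a monotone map $\varrho:L^\infty\to\mathbb{R}$ with $\varrho(\cX+c)=\varrho(\cX)+c$ for constants $c$. It is necessarily $1$-Lipschitz. It is \emph{coherent} if it is convex and positively homogeneous. Consider bounded sequences $\cX^n\to\cX$ in probability. We say $\varrho$ has the \emph{Fatou property} if always $\varrho(\cX)\leq\liminf_n\varrho(\cX^n)$, and the \emph{Lebesgue property} if always $\varrho(\cX^n)\to\varrho(\cX)$. It is \emph{continuous from above} if $\varrho(\cX^n)\to\varrho(\cX)$ whenever $\cX^n\downarrow\cX$. The conjugate of $\varrho$ is
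\[
\varrho^*(\QQ)=\sup_{\cX\in L^\infty}\big(\EE^{\QQ}(\cX)-\varrho(\cX)\big)=\sup_{\varrho(\cX)\leq0}\EE^{\QQ}(\cX),\qquad\QQ\in\MP.
\]
The same formula defines $\varrho^*(m)$ for a finitely additive probability $m$ which vanishes on $\PP$-null sets; we write $m(\cX)$ for its integral.

We need three standard facts about a convex risk measure $\varrho$; see \cite[\S\S4.2--4.3]{fs}, where the sign convention is the opposite one. First, $\varrho(\cX)=\max_m(m(\cX)-\varrho^*(m))$, with $m$ ranging over these finitely additive probabilities. Second, $\varrho$ has the Fatou property if and only if
\begin{equation}\label{eq:rep}
\varrho(\cX)=\sup_{\QQ\in\MP}\big(\EE^{\QQ}(\cX)-\varrho^*(\QQ)\big)\quad\text{for all }\cX\in L^\infty.
\end{equation}
Third, if $\varrho$ is continuous from above, then it has the Lebesgue property and the supremum in \eqref{eq:rep} is attained.

\subsection{Law Invariance and Stochastic Monotonicity}

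\begin{definition}
Let $\QQ\in\MP$. A risk measure $\varrho$ is \emph{$\QQ$-monotone} if $\varrho(\cX)\leq\varrho(\cY)$ whenever $\QQ(\cX>t)\leq\QQ(\cY>t)$ for all $t\in\mathbb{R}$.
\end{definition}

A $\QQ$-monotone risk measure is $\QQ$-law invariant, that is, $\varrho(\cX)$ depends only on the law of $\cX$ under $\QQ$. If $\QQ$ is non-atomic, the converse holds: evaluate the two quantile functions at the same $\QQ$-uniform random variable. If $\PP$ is non-atomic, so is every $\QQ\in\MP$. The $\QQ$-consistent risk measures of \cite{maowang}, which respect second order stochastic dominance, are $\QQ$-monotone. So are Value-at-Risk and all other distortion risk measures under $\QQ$.

\subsection{The Value Function}

Throughout, $(\varrho_a)_{a\in A}$ is a family of risk measures which is \emph{measurable}, meaning that $a\mapsto\varrho_a(X_a)$ is measurable for every allocation $X$. The value function $V$ is defined by \eqref{eq:value}, with the convention $\int\xi\,d\mu=\inf_n\int\xi\vee(-n)\,d\mu$ of \cite{mel}. An allocation $X$ is \emph{acceptable} if it is integrable and $\varrho_a(X_a)\leq0$ for almost every $a$. Let $\II$ be the set of integrals $\int_AX\,d\mu$ of acceptable allocations. The following is a form of the description of the acceptance set of $V$ in \cite{mel-general,mel}.

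\begin{lemma}\label{lem:accept}
We have $\cX-c\in\II$ if $c>V(\cX)$, and $V\leq0$ on $\II$. Either $V\equiv+\infty$, or $V\equiv-\infty$, or $V$ is a risk measure. In the last case, $V$ is convex provided that
\begin{equation}\label{eq:mid}
V\Big(\int_AW\,d\mu\Big)\leq0\quad\text{whenever $W+D$ and $W-D$ are acceptable allocations.}
\end{equation}
\end{lemma}

\begin{proof}
If $c>V(\cX)$, there are an allocation $X$ with integral $\cX$ and an integrable function $g(a)\geq\varrho_a(X_a)$ with $\int g\,d\mu=c$. Then $X-g$ is acceptable, so $\cX-c\in\II$. Clearly $V\leq0$ on $\II$. Adding the same random variable to every $X_a$ shows that $V$ is monotone and cash additive, which gives the three alternatives. Finally, apply \eqref{eq:mid} to acceptable allocations of $\cX-V(\cX)-\eps$ and $\cY-V(\cY)-\eps$. This shows that $V$ is midpoint convex. Being continuous, it is convex.
\end{proof}

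In particular, $V^*(m)=\sup_{\cX\in\II}m(\cX)$.

\section{Convexity of the Value Function Under Continuity From Above}\label{sec:above}

In this section we show that a single coalition, however small, can make the value function of the whole economy convex.

\begin{theorem}\label{thm:above}
Assume the following.
\begin{enumerate}
\item There is a coalition $C$ such that $\varrho_a$ is continuous from above for each $a\in C$.
\item $V$ is finite.
\end{enumerate}
Then $V$ is a convex risk measure with the Lebesgue property.
\end{theorem}

The proof uses a version of Uhl's theorem \cite{uhl}. A \emph{sign function} is a measurable map from agents to $\{-1,1\}$. If $W\pm D$ are acceptable, then so is $W+\sigma D$ for every sign function $\sigma$.

\begin{lemma}\label{lem:signs}
Let $D$ be an integrable allocation and $B$ a coalition. There are sign functions $\sigma_n$ on $B$ with $\int_B\sigma_n\,d\mu=0$ such that $\int_B\sigma_nD\,d\mu\to0$ almost surely and in $L^1$, and $\int_B\sigma_nf\,d\mu\to0$ for every bounded measurable $f:B\to\mathbb{R}$.
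\end{lemma}

\begin{proof}
Suppose $\sigma_1,\dots,\sigma_{n-1}$ have been chosen. As $L^1$ is separable, $B$ has a countable measurable partition such that, on each cell, these functions are constant and the values of $D$ have $L^1$-diameter at most $2^{-n}$. Split each cell into two parts of equal measure, and let $\sigma_n$ be $1$ on one part and $-1$ on the other.

If $\|\cY\|\leq1$, then $a\mapsto\EE^{\PP}(D_a\cY)$ oscillates by at most $2^{-n}$ on each cell. Hence $\|\int_B\sigma_nD\,d\mu\|_{L^1}\leq2^{-n}$, which gives the first convergence. The $\sigma_n$ are orthogonal in $L^2(B,\mu)$, so Bessel's inequality gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:above}]
For an allocation $X$ and a sequence $R_n\downarrow0$ in $L^\infty$, put
\[
\Delta_n(X)=\int_C\big(\varrho_a(X_a+R_n/\mu(C))-\varrho_a(X_a)\big)\,\mu(da).
\]
The integrand lies in $[0,\|R_1\|/\mu(C)]$ and tends to zero. Thus $\Delta_n(X)\to0$.

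Let $W\pm D$ be acceptable, and take $\sigma_n$ from Lemma \ref{lem:signs} with $B=A$. The sequence $R_n=\sup_{k\geq n}|\int_A\sigma_kD\,d\mu|$ is bounded by \eqref{eq:kappa}, and decreases to zero. The allocation $W+\sigma_nD+\one_CR_n/\mu(C)$ has integral at least $\int_AW\,d\mu$. Therefore
\[
V\Big(\int_AW\,d\mu\Big)\leq\Delta_n(W+D)+\Delta_n(W-D)\longrightarrow0,
\]
and $V$ is convex by Lemma \ref{lem:accept}.

Now let $\cX^n\downarrow\cX$ and $c>V(\cX)$. Take an acceptable $X$ with integral $\cX-c$, and put $R_n=\cX^n-\cX$. Then $V(\cX^n)-c\leq\Delta_n(X)\to0$. So $V$ is continuous from above, and since it is convex, it has the Lebesgue property.
\end{proof}

\begin{remark}
Lemma \ref{lem:signs} also shows, with no assumption on the agents, that a finite $V$ with the Fatou property is convex. Indeed, $\int_A(W+\sigma_nD)\,d\mu\in\II$ converges boundedly and almost surely to $\int_AW\,d\mu$.
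\end{remark}

\section{Convexity of the Value Function Under Arbitrary Beliefs}\label{sec:law}

We next dispense with continuity, and ask instead that each agent rank losses by their distributions.

\begin{theorem}\label{thm:law}
Assume the following.
\begin{enumerate}
\item For almost every $a$, there is $\QQ_a\in\MP$ such that $\varrho_a$ is $\QQ_a$-monotone.
\item $V$ is finite.
\end{enumerate}
Then $V$ is a convex risk measure.
\end{theorem}

The proof is in Appendix \ref{app:law}.

\subsection{Discussion of the Assumptions}

The argument of \cite[\S6]{mel} reduces to a common belief and takes conditional expectations under it. For this reason it needs second order dominance and finitely many beliefs. In Theorem \ref{thm:law}, the beliefs may all be different, they need not be equivalent to $\PP$, and $a\mapsto\QQ_a$ need not be measurable. The measure $\PP$ may have atoms, and $a\mapsto\varrho_a(0)$ need not be integrable.

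For non-atomic $\PP$, the first assumption is law invariance under individual beliefs. For general $\PP$, it cannot be weakened to law invariance. If $\Omega=\mathbb{N}$ and $\PP(\{n\})=2\cdot3^{-n}$, then distinct events have distinct probabilities. Every risk measure is then $\PP$-law invariant, including those in the counterexample of the next section.

\section{Non-Convexity of the Value Function}\label{sec:sharp}

A coalition $C$ is \emph{saturated} if it contains no coalition on which the trace of $\mathscr{A}$ is countably generated modulo null sets. We say $\mu$ is saturated if $A$ is. No coalition of the Lebesgue unit interval is saturated.

We call a family \emph{jointly measurable} if $(a,\cX)\mapsto\varrho_a(\cX)$ is measurable for the product of $\mathscr{A}$ and the Borel $\sigma$-algebra that $L^\infty$ inherits from $L^1$. Such a family is measurable.

\begin{theorem}\label{thm:sharp}
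Let $\varrho$ be a convex risk measure with the Fatou property, and let $C$ be a coalition with $\mu(C)<1$. The following are equivalent.
\begin{enumerate}
\item For every measurable family with $\varrho_a=\varrho$ on $A\setminus C$ and $V$ finite, $V$ is convex.
\item $\varrho$ is continuous from above, or $C$ is saturated.
\end{enumerate}
If the second condition fails, there is a jointly measurable counterexample to the first in which each $\varrho_a$, $a\in C$, is the minimum of two coherent risk measures with the Fatou property.
\end{theorem}

The proof is in Appendix \ref{app:sharp}. The positive statement about saturation rests on a theorem of Podczeck \cite{podczeck} and Sun and Yannelis \cite{sy}: over a saturated space, the set of integrals of the Gelfand integrable selections of a correspondence into the dual of a separable Banach space is convex.

These authors also show that saturation is necessary for their theorem; see Sagara \cite{sagara} for related results. That does not settle our question. Convexity of $V$ concerns only the norm closure of the downward closed set $\II$, and Theorems \ref{thm:above} and \ref{thm:law} show that it often holds without saturation.

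\begin{corollary}\label{cor:dichotomy}
Every measurable family with finite $V$ has convex $V$ if and only if $L^\infty$ is finite dimensional or $\mu$ is saturated. Otherwise, there is a counterexample in which all agents are positively homogeneous and have the Fatou property.
\end{corollary}

\begin{proof}
The two sufficient conditions are from \cite{mel}. The first also follows from Theorem \ref{thm:above}, since in finite dimensions every risk measure is continuous from above. The second follows from the theorem just quoted, which makes $\II$ convex.

If $L^\infty$ is infinite dimensional, there are non-null events decreasing to the empty set. So the coherent risk measure $\varrho=\esssup$ has the Fatou property but is not continuous from above. If $\mu$ is not saturated, there are non-saturated coalitions $C$ of arbitrarily small measure. Apply Theorem \ref{thm:sharp}.
\end{proof}

Thus continuity from above cannot be replaced by the Fatou property in Theorem \ref{thm:above}, even if the latter is required of everyone. Since $\esssup$ is $\PP$-monotone, Theorem \ref{thm:law} fails if an arbitrarily small coalition is exempted from its first assumption.

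\section{The Dual Representation of the Value Function}\label{sec:dual}

Jouini, Schachermayer, and Touzi \cite{jst} proved that law invariant convex risk measures have the Fatou property. With heterogeneous beliefs, $V$ need not be law invariant under any measure, so their theorem does not apply to it. Its conclusion nevertheless holds.

\begin{theorem}\label{thm:fatou}
Assume the following.
\begin{enumerate}
\item $\PP$ is non-atomic, and almost every $\varrho_a$ is law invariant under some $\QQ_a\in\MP$.
\item $\int_A|\varrho_a(0)|\,\mu(da)<\infty$.
\item $V$ is finite.
\end{enumerate}
Then $V$ is a convex risk measure with the Fatou property.
\end{theorem}

The proof is in Appendix \ref{app:fatou}. The second assumption is a normalization, since adding a constant to $\varrho_a$ does not change the preferences of $a$.

To make \eqref{eq:rep} explicit we need $V^*$. The formula below is proved in \cite[\S7]{mel} when every agent has the Lebesgue property. We need it in greater generality.

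\begin{definition}
A measurable family is \emph{regular} if it is jointly measurable, or if almost every $\varrho_a$ is either continuous from above or law invariant under some non-atomic $\QQ_a\sim\PP$.
\end{definition}

\begin{theorem}\label{thm:conj}
Suppose the family is regular and $V\not\equiv+\infty$. For each $\QQ\in\MP$, the function $a\mapsto\varrho_a^*(\QQ)$ is measurable, and $V^*(\QQ)=\int_A\varrho_a^*(\QQ)\,\mu(da)$.
\end{theorem}

The proof is in Appendix \ref{app:conj}.

\begin{corollary}\label{cor:dual}
Suppose the family is regular and $V\not\equiv+\infty$. If the first assumption of Theorem \ref{thm:above} holds, or the first two assumptions of Theorem \ref{thm:fatou} hold, then
\begin{equation}\label{eq:dual}
V(\cX)=\sup_{\QQ\in\MP}\left(\EE^{\QQ}(\cX)-\int_A\varrho_a^*(\QQ)\,\mu(da)\right),\qquad\cX\in L^\infty.
\end{equation}
In particular, $V$ is finite if and only if $\int_A\varrho_a^*(\QQ)\,\mu(da)<\infty$ for some $\QQ\in\MP$. In the first case, the supremum is attained.
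\end{corollary}

\begin{proof}
If $V$ is finite, combine Theorem \ref{thm:above} or \ref{thm:fatou} with \eqref{eq:rep} and Theorem \ref{thm:conj}. If $V\equiv-\infty$, then $V^*\equiv+\infty$, and both sides equal $-\infty$.
\end{proof}

\begin{example}
Let $\PP$ be non-atomic, and consider a measurable family of distortion risk measures
\[
\varrho_a(\cX)=\int_0^\infty g_a(\QQ_a(\cX>t))\,dt+\int_{-\infty}^0\big(g_a(\QQ_a(\cX>t))-1\big)\,dt.
\]
Here $\QQ_a\sim\PP$, and $g_a$ is non-decreasing with $g_a(0)=0$ and $g_a(1)=1$; it need not be continuous or concave. If $\QQ\leq g_a\circ\QQ_a$ on $\mathscr{F}$, then $\varrho_a^*(\QQ)=0$. Otherwise, testing on multiples of an indicator gives $\varrho_a^*(\QQ)=\infty$. Hence
\[
V(\cX)=\sup\big\{\EE^{\QQ}(\cX):\QQ\in\MP,\ \QQ\leq g_a\circ\QQ_a\text{ for almost every }a\big\},
\]
where $\sup\emptyset=-\infty$. For instance, $V$ is finite if $d\QQ_a/d\PP\geq1/2$ and $g_a(u)\geq2u\wedge1$ for all $a$ and $u$.
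\end{example}

\section{An Application to Competitive Equilibria}\label{sec:welfare}

An integrable allocation $X$ is \emph{Pareto efficient} if no allocation $Y$ with the same integral satisfies $\varrho_a(Y_a)\leq\varrho_a(X_a)$ almost everywhere, with strict inequality on a coalition. Let $E$ be an initial endowment with the same integral as $X$. The pair $(\QQ,X)$, where $\QQ\in\MP$, is a \emph{competitive equilibrium} if almost every $X_a$ minimizes $\varrho_a$ over $\{\cY:\EE^{\QQ}(\cY)\geq\EE^{\QQ}(E_a)\}$.

The second welfare theorem of \cite[\S8]{mel} assumes that every agent has the Lebesgue property and that $V$ is convex and proper. Both assumptions on $V$ can be removed, and the assumption on the agents can be weakened.

\begin{theorem}\label{thm:welfare}
Suppose the family is regular and the agents of some coalition are continuous from above. Let $X$ be Pareto efficient, and let $E$ be an initial endowment with the same integral. Then there is $\QQ\in\MP$ such that $Y_a=X_a+\EE^{\QQ}(E_a-X_a)$ defines a competitive equilibrium $(\QQ,Y)$.
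\end{theorem}

\begin{proof}
Replacing $\varrho_a$ by $\varrho_a-\varrho_a(X_a)$ changes neither the hypotheses nor the conclusion, so assume $\varrho_a(X_a)=0$. Put $\cX=\int_AX\,d\mu$. Then $V(\cX)\leq0$. If $V(\cX)<0$, some acceptable allocation $Z$ has integral $\cX+\eps$ with $\eps>0$, and $Z-\eps$ is a Pareto improvement on $X$. So $V(\cX)=0$.

By Corollary \ref{cor:dual}, some $\QQ\in\MP$ satisfies $\int_A(\varrho_a^*(\QQ)-\EE^{\QQ}(X_a))\,\mu(da)=0$. The integrand is non-negative, so it vanishes for almost every $a$. For such $a$, and any $\cY$ with $\EE^{\QQ}(\cY)\geq\EE^{\QQ}(E_a)$,
\[
\varrho_a(\cY)\geq\EE^{\QQ}(\cY)-\varrho_a^*(\QQ)\geq\EE^{\QQ}(E_a-X_a)=\varrho_a(Y_a).
\]
Since $\EE^{\QQ}(Y_a)=\EE^{\QQ}(E_a)$ and $\int_AY\,d\mu=\cX$, the claim follows.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:law}}\label{app:law}

The mixtures from Lemma \ref{lem:signs} are uniformly accurate outside a rare event. We first show that an agent will accept a larger loss on a rare event in exchange for a gain on any one of many disjoint events. We then distribute these gains so that their total is uniformly small. Finally, we use the trades to correct the mixture.

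\subsection{Trading on Rare Events}

A sequence of events $(S_n)$ is \emph{vanishing} if it decreases and $\PP(S_n)\to0$. In this subsection, fix such a sequence and an integer $M\geq1$.

\begin{definition}\label{def:trade}
Let $\cX,\mathcal{U}\in L^\infty$ with $\|\cX\|\leq M$. A risk measure $\varrho$ \emph{can trade $\cX$ up to $\mathcal{U}$} if, for every $N$, there are disjoint $T_1,\dots,T_N\in\mathscr{F}_0$ and an index $n$ such that
\begin{equation}\label{eq:trade}
\varrho\big(\cX+(\mathcal{U}-\cX)_+\one_{S_n}-2M\one_{T_j}\big)\leq\varrho(\cX),\qquad j=1,\dots,N.
\end{equation}
\end{definition}

By monotonicity, \eqref{eq:trade} persists for larger $n$. The definition does not mention beliefs, and all its quantifiers range over countable sets. Hence, for allocations $X$ and $U$, the set of agents $a$ who can trade $X_a$ up to $U_a$ is measurable. This is why $a\mapsto\QQ_a$ need not be measurable.

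Let $\QQ\in\MP$. Call an event $H$ \emph{$\QQ$-small} if it is a finite union of atoms of $\QQ$, up to a $\QQ$-null set. Subevents and finite unions of small events are small. If $H$ is small, then $\QQ(H\cap S_n)=0$ for large $n$.

If $H$ is not small, it contains $N$ disjoint events of positive $\QQ$-probability for every $N$. Approximating them from $\mathscr{F}_0$ and removing overlaps, we obtain disjoint $T_1,\dots,T_N\in\mathscr{F}_0$ with $\QQ(H\cap T_j)>0$ for all $j$.

When $\Omega$ is not $\QQ$-small, define
\[
s_{\QQ}(\cX)=\inf\{c\in\mathbb{R}:\{\cX>c\}\text{ is $\QQ$-small}\}.
\]
This functional is sublinear and cash additive, and $|s_{\QQ}(\cX)|\leq\|\cX\|$. If $\QQ$ is non-atomic, it is the essential supremum under $\QQ$.

\begin{lemma}\label{lem:trade}
Let $\varrho$ be $\QQ$-monotone and $\|\cX\|\leq M$. If $\Omega$ is $\QQ$-small, or if $s_{\QQ}(\mathcal{U})<s_{\QQ}(\cX)$, then $\varrho$ can trade $\cX$ up to $\mathcal{U}$.
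\end{lemma}

\begin{proof}
If $\Omega$ is small, then $\QQ(S_n)=0$ for large $n$, and we take $T_j=\emptyset$. Otherwise, choose $c$ with $s_{\QQ}(\mathcal{U})<c<s_{\QQ}(\cX)\leq M$. The event $H=\{\cX>c\}$ is not small, so there are disjoint $T_1,\dots,T_N\in\mathscr{F}_0$ with $\QQ(H\cap T_j)>0$. The event $\{\mathcal{U}>c\}$ is small. For large $n$, therefore, $\mathcal{U}\leq c$ holds $\QQ$-almost surely on $S_n$, and $\QQ(S_n)\leq\min_j\QQ(H\cap T_j)$.

Let $\cX'$ be the argument of $\varrho$ on the left of \eqref{eq:trade}. Up to $\QQ$-null sets, we have $\cX'\leq\cX\vee c$ everywhere, $\cX'\leq\cX$ off $S_n$, and $\cX'\leq-M$ on $T_j$. It suffices to check that $\QQ(\cX'>t)\leq\QQ(\cX>t)$ for all $t$. For $t\geq c$ this follows from the first bound, and for $t<-M$ the right side is $1$. For $-M\leq t<c$,
\[
\QQ(\cX'>t)\leq\QQ(\{\cX>t\}\setminus T_j)+\QQ(S_n)\leq\QQ(\cX>t)-\QQ(H\cap T_j)+\QQ(S_n)\leq\QQ(\cX>t).\qedhere
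\]
\end{proof}

\begin{lemma}\label{lem:spread}
Let $X$ and $U$ be bounded allocations on a coalition $B$, with $\|X_a\|\leq M$. Suppose almost every $a\in B$ can trade $X_a$ up to $U_a$. For each $\eps>0$, there is a bounded allocation $L\geq0$ with $\int_BL\,d\mu\leq\eps$ such that, for all sufficiently large $n$,
\[
\varrho_a\big(X_a+(U_a-X_a)_+\one_{S_n}-L_a\big)\leq\varrho_a(X_a)\quad\text{for all }a\in B.
\]
\end{lemma}

\begin{proof}
Choose $N\geq4M/\eps$ and $M'\geq\sup_a\|U_a-X_a\|$. Enumerate the tuples $(T_1^k,\dots,T_N^k,n_k)$ consisting of $N$ disjoint members of $\mathscr{F}_0$ and an index. Let $B_k$ be the measurable set of agents in $B$ for whom the $k$th tuple is the first to satisfy \eqref{eq:trade}. These sets cover almost all of $B$. Choose $k_0$ so that $B'=B\setminus\bigcup_{k\leq k_0}B_k$ satisfies $M'\mu(B')\leq\eps/2$.

For $k\leq k_0$, split $B_k$ into $N$ sets $B_{k,j}$ of equal measure, and put $L_a=2M\one_{T^k_j}$ on $B_{k,j}$. Put $L_a=M'$ on $B'$. The required inequality holds for $n\geq\max_{k\leq k_0}n_k$. Since $T^k_1,\dots,T^k_N$ are disjoint,
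\[
\int_BL\,d\mu=\sum_{k\leq k_0}\frac{2M\mu(B_k)}{N}\sum_{j=1}^N\one_{T^k_j}+M'\mu(B')\leq\frac{2M}{N}+\frac{\eps}{2}\leq\eps.\qedhere
\]
\end{proof}

\subsection{Mixing Bounded Allocations}

\begin{lemma}\label{lem:mix}
Under the first assumption of Theorem \ref{thm:law}, let $W\pm D$ be acceptable allocations which are bounded on a coalition $B$, and let $\eps>0$. On $B$, there are a sign function $\sigma$ and bounded allocations $G,L\geq0$ such that $W+\sigma D+G-L$ is acceptable and
\[
\int_BG\,d\mu\geq-\int_B\sigma D\,d\mu,\qquad\int_BL\,d\mu\leq4\eps.
\]
\end{lemma}

\begin{proof}
Write $X^i=W+iD$ for $i=\pm1$, and choose an integer $M\geq1$ bounding both allocations on $B$. Take $\sigma_n$ from Lemma \ref{lem:signs}. The events
\[
S_n=\bigcup_{k\geq n}\Big\{\Big|\int_B\sigma_kD\,d\mu\Big|>\eps\Big\}
\]
form a vanishing sequence, which we use in Definition \ref{def:trade}.

We claim that, for almost every $a\in B$, there is a rational $d\in[-M,M]$ such that $a$ can trade $X^i_a$ up to $W_a+id-\eps$ for both values of $i$. If $\Omega$ is $\QQ_a$-small, any $d$ will do. Otherwise, write $s=s_{\QQ_a}$ and choose $d$ with $|d-\frac12(s(X^1_a)-s(X^{-1}_a))|<\eps$. By sublinearity,
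\[
s(W_a+id-\eps)\leq\tfrac12\big(s(X^1_a)+s(X^{-1}_a)\big)+id-\eps<s(X^i_a),
\]
and Lemma \ref{lem:trade} proves the claim. Let $d(a)$ be the first rational with the claimed property in a fixed enumeration, and $0$ if there is none. This is a bounded measurable function. Put $U^i_a=W_a+id(a)-\eps$.

Apply Lemma \ref{lem:spread} to $(X^i,U^i)$, obtaining $L^i$. Fix $n$ so large that its conclusion holds for both $i$, and that $|\int_B\sigma_nd\,d\mu|\leq\eps$. Put $\sigma=\sigma_n$ and
\[
G_a=\big(U_a^{\sigma(a)}-X_a^{\sigma(a)}\big)_+\one_{S_n}+\frac{2\eps}{\mu(B)},\qquad L_a=L_a^{\sigma(a)}+\frac{2\eps}{\mu(B)}.
\]
Then $W+\sigma D+G-L$ is acceptable on $B$, and $\int_BL\,d\mu\leq4\eps$. Off $S_n$, we have $\int_BG\,d\mu=2\eps\geq-\int_B\sigma D\,d\mu$. On $S_n$, the identity $U^{\sigma}-X^{\sigma}=\sigma d-\eps-\sigma D$ gives
\[
\int_BG\,d\mu\geq\int_B\sigma d\,d\mu-\eps\mu(B)-\int_B\sigma D\,d\mu+2\eps\geq-\int_B\sigma D\,d\mu.\qedhere
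\]
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $W\pm D$ be acceptable and $\eps>0$. Up to a null set, partition $A$ into countably many coalitions $A_1,A_2,\dots$ on each of which $W$ and $D$ are bounded. Apply Lemma \ref{lem:mix} on $A_k$ with $2^{-k}\eps$ in place of $\eps$, and paste the results to obtain $\sigma$, $G$, and $L$ on $A$. The allocation $L$ is integrable, with $\int_AL\,d\mu\leq4\eps$. The allocation $G$ need not be integrable, so we reduce it.

Put $e_k=-\int_{A_k}\sigma D\,d\mu$. By \eqref{eq:kappa}, every finite sum $\sum_k\pm e_k$ is bounded by $\kappa(D)$. Hence $\sum_k|e_k|\leq\kappa(D)$ almost surely, and $\sum_ke_k=-\int_A\sigma D\,d\mu$. Since $\int_{A_k}G\,d\mu\geq(e_k)_+$, there is a random variable $0\leq\theta_k\leq1$ with $\theta_k\int_{A_k}G\,d\mu=(e_k)_+$.

Put $G'_a=\theta_kG_a$ for $a\in A_k$. Then $0\leq G'\leq G$, and $G'$ is integrable with
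\[
\int_AG'\,d\mu=\sum_k(e_k)_+\geq-\int_A\sigma D\,d\mu.
\]
By monotonicity, $W+\sigma D+G'-L$ is acceptable. Its integral is at least $\int_AW\,d\mu-4\eps$, so $V(\int_AW\,d\mu)\leq4\eps$. Let $\eps\to0$ and apply Lemma \ref{lem:accept}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

\subsection{Failure of Continuity From Above}

The next lemma combines the description of the Lebesgue property by uniform integrability \cite{jst} with a disjointification in the manner of Rosenthal's lemma \cite[\S I.4]{du}.

\begin{lemma}\label{lem:disjoint}
Let $\varrho$ be a convex risk measure with the Fatou property which is not continuous from above. There are $c\in\mathbb{R}$, $\delta>0$, disjoint non-null events $\Omega_n$, and $\mathbb{S}_n\in\MP$ with $\varrho^*(\mathbb{S}_n)\leq c$, such that
\begin{equation}\label{eq:detect}
\sup_n\EE^{\mathbb{S}_n}\Big(\sum_ky_k\one_{\Omega_k}\Big)\geq\delta\sup_k|y_k|
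\end{equation}
for every bounded sequence $(y_k)$ with $\sup_ky_k=\sup_k|y_k|$.
\end{lemma}

\begin{proof}
For a bounded set of arguments, the supremum in \eqref{eq:rep} may be restricted to one level set $\{\varrho^*\leq c\}$. If all level sets were uniformly integrable, $\varrho$ would therefore be continuous from above. So, for some $c$,
\[
w(p)=\sup\{\mathbb{S}(F):\mathbb{S}\in\MP,\ \varrho^*(\mathbb{S})\leq c,\ \PP(F)\leq p\}
\]
decreases to a limit $\eta>0$ as $p\downarrow0$. Fix $p_0>0$ with $w(p_0)\leq5\eta/4$. Inductively choose events $F_n$ and measures $\mathbb{S}_n$ in the level set with
\[
\mathbb{S}_n(F_n)\geq7\eta/8,\qquad\PP(F_n)\leq2^{-n}p_0,\qquad\mathbb{S}_j(F_n)\leq2^{-n}\eta/8\quad(j<n).
\]
The events $\Omega_n=F_n\setminus\bigcup_{k>n}F_k$ are disjoint, $\mathbb{S}_n(\Omega_n)\geq3\eta/4$, and $\mathbb{S}_n(\bigcup_k\Omega_k)\leq5\eta/4$. Hence $\mathbb{S}_n(\Omega_n)-\mathbb{S}_n(\bigcup_{k\neq n}\Omega_k)\geq\eta/4=:\delta$. With $y=\sup_k|y_k|$, the $n$th expectation in \eqref{eq:detect} is at least $\delta y-(y-y_n)$. Take the supremum over $n$.
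\end{proof}

\subsection{The Equivalence}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\varrho$ is continuous from above, apply Theorem \ref{thm:above} to the coalition $A\setminus C$. Suppose next that $C$ is saturated, and let $W\pm D$ be acceptable. By the theorem quoted in \S\ref{sec:sharp}, there is an integrable selection $Z_a\in\{D_a,-D_a\}$ on $C$ with $\int_CZ\,d\mu=0$. The allocation equal to $W+Z$ on $C$ and to $W$ elsewhere is acceptable, since $\varrho$ is convex. So \eqref{eq:mid} holds.

Now suppose that $\varrho$ is not continuous from above and $C$ is not saturated. Take $c,\delta,\Omega_n,\mathbb{S}_n$ from Lemma \ref{lem:disjoint}, and a coalition $B\subseteq C$ for which $L^1(B,\mu)$ is separable. Choose measurable functions $f_n:B\to[-1,1]$ which are $L^1$-dense among all such functions, with $f_1\equiv-1$ and with $\{f_n\}$ closed under negation. Then
\begin{equation}\label{eq:norming}
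\sup_n\int_Bgf_n\,d\mu=\sup_n\Big|\int_Bgf_n\,d\mu\Big|=\int_B|g|\,d\mu\quad\text{for all }g\in L^1(B,\mu).
\end{equation}

\emph{The preferences.} For $a\in B$ and $i=\pm1$, define
\[
K_a^i=\sum_nf_n(a)\big(\one_{\Omega_{2n}}+i\one_{\Omega_{2n-1}}\big),\qquad\varrho_a^i(\cX)=\inf_{t\geq0}\esssup(\cX-tK_a^i).
\]
Since $K_a^i=-1$ on $\Omega_2$, we have $\esssup(\cX-tK_a^i)\geq t-\|\cX\|$. So the infimum is finite and is attained in $[0,2\|\cX\|]$. Thus $\varrho_a^i$ is a coherent risk measure. It inherits the Fatou property from $\esssup$, by passing to a convergent subsequence of minimizers $t$.

Put $\varrho_a=\varrho_a^1\wedge\varrho_a^{-1}$ on $B$, $\varrho_a=\esssup$ on $C\setminus B$, and $\varrho_a=\varrho$ on $A\setminus C$. A risk measure with the Fatou property is $L^1$-lower semicontinuous on each ball of $L^\infty$, hence Borel, and the infima above may be taken over rational $t$. So the family is jointly measurable.

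Write $b=\mu(A\setminus C)$. For $r>0$, put $\cX^i_r=r\int_BK^i\,d\mu$ and $\cX_r=\frac12(\cX^1_r+\cX^{-1}_r)$. Giving $rK^i_a$ to each $a\in B$ and $0$ to the others shows that
\begin{equation}\label{eq:upper}
V(\cX^i_r)\leq b\varrho(0),\qquad i=\pm1.
\end{equation}

\emph{The midpoint.} Let $v>V(\cX_r)$, let $X$ be an acceptable allocation with integral $\cX_r-v$, and let $\eps>0$. For almost every $a\in B$, there are a rational $t(a)\geq0$ and a sign $\sigma(a)$ with $X_a\leq t(a)K_a^{\sigma(a)}+\eps$. Taking the first such pair in an enumeration makes $t$ and $\sigma$ measurable. Averaging over $\Omega_2$ gives $t(a)\leq\eps-\EE^{\PP}(X_a\mid\Omega_2)$, so $t$ is integrable. Since $X_a\leq0$ on $C\setminus B$,
\begin{equation}\label{eq:residual}
\int_{A\setminus C}X\,d\mu\geq\cX_r-\int_BtK^{\sigma}\,d\mu-v-\eps=\sum_ky_k\one_{\Omega_k}-v-\eps,
\end{equation}
where
\[
y_{2n}=\int_B(r-t)f_n\,d\mu,\qquad y_{2n-1}=-\int_B\sigma tf_n\,d\mu.
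\]
By \eqref{eq:norming},
\[
\sup_ky_k=\sup_k|y_k|=\max\Big\{\int_B|r-t|\,d\mu,\int_Bt\,d\mu\Big\}\geq\frac{r\mu(B)}{2}.
\]
For almost every $a\notin C$, we have $\EE^{\mathbb{S}_n}(X_a)\leq\varrho^*(\mathbb{S}_n)\leq c$. Take $\mathbb{S}_n$-expectations in \eqref{eq:residual} and use \eqref{eq:detect}. This gives $bc\geq\delta r\mu(B)/2-v-\eps$, and therefore
\[
V(\cX_r)\geq\frac{\delta r\mu(B)}{2}-bc.
\]
Together with \eqref{eq:upper} and Lemma \ref{lem:accept}, this shows that $V$ is finite. For large $r$, it also shows that $V(\cX_r)>\max_iV(\cX^i_r)$. Hence $V$ is not convex.
\end{proof}

\section{Proof of Theorem \ref{thm:fatou}}\label{app:fatou}

Discarding a null set, we may assume that every $\varrho_a$ is $\QQ_a$-monotone. Subtracting $\varrho_a(0)$ changes $V$ by a constant, so we may also assume $\varrho_a(0)=0$. By Theorem \ref{thm:law}, $V$ is convex, and it is thus represented by finitely additive probabilities. We will replace their singular parts by countably additive measures. The use of the Yosida--Hewitt decomposition to obtain countably additive prices goes back to Bewley \cite{bewley72}.

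\subsection{Events Which Some Agents Ignore}

Call an allocation $H\geq0$ \emph{free} if $H_a=0$ holds $\QQ_a$-almost surely for every $a$. The events $\{\int_AH\,d\mu>0\}$, with $H$ free and bounded, are closed under countable unions: normalize the allocations and sum them with weights $2^{-k}$. So there is a largest such event $\Omega'$, up to null sets. If every $\QQ_a$ is equivalent to $\PP$, then $\Omega'$ is null.

\begin{lemma}\label{lem:free}
We have $t\one_{\Omega'}\in\II$ for every $t>0$.
\end{lemma}

\begin{proof}
Write $\Omega'=\{h>0\}$, where $h=\int_AH\,d\mu$ and $H$ is free and bounded. Applying Lemma \ref{lem:signs} $k$ times, we find $J_k\in\mathscr{A}$ with $\mu(J_k)=2^{-k}$ for which $h_k=\int_{J_k}H\,d\mu$ is as close to $2^{-k}h$ in $L^1$ as we wish. We can thus choose $J_k$ and $\gamma_k>0$ so that $F_k=\{h_k\geq\gamma_k\}\subseteq\Omega'$ satisfies $\PP(\Omega'\setminus F_k)\leq1/k$. The events $F'_k=F_k\setminus\bigcup_{j<k}F_j$ partition $\Omega'$ up to a null set. Put
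\[
H'_a=\sum_k\one_{J_k}(a)\,H_a\,\frac{\one_{F'_k}}{h_k}.
\]
Each term is bounded. By the Borel--Cantelli lemma the sum is finite for almost every $a$, and we put $H'_a=0$ for the remaining $a$. Then $H'$ is free and integrable, with integral $\sum_k\one_{F'_k}=\one_{\Omega'}$. Finally, $\varrho_a(tH'_a)=\varrho_a(0)=0$.
\end{proof}

\subsection{Replacing the Singular Part}

\begin{proof}[Proof of Theorem \ref{thm:fatou}]
Fix $\cX_0\in L^\infty$, and choose a finitely additive probability $m$, vanishing on null sets, with $V(\cX_0)=m(\cX_0)-V^*(m)$. Since $V^*(m)<\infty$, Lemma \ref{lem:free} gives $m(\Omega')=0$. In particular, $\Omega\setminus\Omega'$ is not null.

By the theorem of Yosida and Hewitt \cite{yh}, $m=m_c+m_s$, where both parts are non-negative, $m_c\ll\PP$ is countably additive, and there is a vanishing sequence $(S_n)$ with $m_s(\Omega\setminus S_n)=0$ for all $n$. Put $\beta=m_s(\Omega)$. For $\mathbb{S}\in\MP$ with $\mathbb{S}(\Omega')=0$, let $\QQ=m_c+\beta\mathbb{S}\in\MP$. We claim that
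\begin{equation}\label{eq:claim}
V^*(\QQ)\leq V^*(m).
\end{equation}
We must show $\EE^{\QQ}(\cX)\leq V^*(m)$ whenever $\cX=\int_AX\,d\mu$ with $X$ acceptable. Replacing $X_a$ by $0$ when $\|X_a\|>M$ preserves acceptability, and changes $\EE^{\QQ}(\cX)$ by an amount which tends to zero as $M\to\infty$. So we may assume $\|X_a\|\leq M$ for all $a$, with $M$ an integer.

The function $s(a)=s_{\QQ_a}(X_a)$, which is the $\QQ_a$-essential supremum of $X_a$, may not be measurable. Among the measurable $u:A\to[-M,M]$ with $u\geq s$, choose one with least integral; the infimum of a minimizing sequence will do. The allocation $(X_a-u(a))_+$ is free and bounded, so its integral vanishes off $\Omega'$. Hence
\begin{equation}\label{eq:envelope}
\EE^{\mathbb{S}}(\cX)\leq\int_Au\,d\mu.
\end{equation}

Let $\eps>0$. The agents who cannot trade $X_a$ up to the constant $u(a)-\eps$ form a measurable set $B$. By Lemma \ref{lem:trade}, $s\leq u-\eps$ on $B$, so the minimality of $u$ forces $\mu(B)=0$. Lemma \ref{lem:spread} now gives $L$ and $n$ such that
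\[
\mathcal{Z}=\int_A\big(X+(u-\eps-X)_+\one_{S_n}-L\big)\,d\mu\in\II,\qquad\int_AL\,d\mu\leq\eps.
\]
We have $\mathcal{Z}\geq\cX-\eps$ everywhere, and $\mathcal{Z}\geq\int_Au\,d\mu-2\eps$ on $S_n$. Since $m_s$ is carried by $S_n$, \eqref{eq:envelope} yields
\[
V^*(m)\geq m(\mathcal{Z})\geq m_c(\cX)+\beta\int_Au\,d\mu-2\eps\geq\EE^{\QQ}(\cX)-2\eps.
\]
This proves \eqref{eq:claim}.

Since $m_s(\Omega')=0$, we have $m_s(\cX_0)\leq\beta\sup_{\mathbb{S}}\EE^{\mathbb{S}}(\cX_0)$, the supremum being over $\mathbb{S}\in\MP$ with $\mathbb{S}(\Omega')=0$. By \eqref{eq:claim},
\[
V(\cX_0)=m(\cX_0)-V^*(m)\leq\sup_{\QQ\in\MP}\big(\EE^{\QQ}(\cX_0)-V^*(\QQ)\big).
\]
The reverse inequality always holds. So $V$ satisfies \eqref{eq:rep}, and has the Fatou property.
\end{proof}

\section{Proof of Theorem \ref{thm:conj}}\label{app:conj}

\begin{lemma}\label{lem:countable}
For a regular family and $\QQ\in\MP$, there are allocations $Y^1,Y^2,\dots$ such that, for almost every $a$, we have $\varrho_a(Y^k_a)\leq0$ for all $k$ and $\varrho_a^*(\QQ)=\sup_k\EE^{\QQ}(Y^k_a)$.
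\end{lemma}

\begin{proof}
Suppose first that the family is jointly measurable. For rational $q$, the set of pairs $(a,\cX)$ with $\varrho_a(\cX)\leq0$ and $\EE^{\QQ}(\cX)>q$ is a product measurable subset of $A\times L^1$. As $\mu$ is complete and $L^1$ is Polish, its projection to $A$ is measurable, and it has a measurable selection over that projection \cite[Theorems III.22 and III.23]{cv}. Extend the selection by $-\varrho_a(0)$. These countably many allocations have the required properties.

In the other case, let $\mathscr{D}$ be the countable set of $\mathscr{F}_0$-measurable simple functions with rational values. We use the allocations $a\mapsto\cY-\varrho_a(\cY)$ for $\cY\in\mathscr{D}$. It suffices to show that
\begin{equation}\label{eq:simple}
\sup_{\cY\in\mathscr{D}}\big(\EE^{\QQ}(\cY)-\varrho_a(\cY)\big)\geq\EE^{\QQ}(\cX)-\varrho_a(\cX)\quad\text{for all }\cX\in L^\infty.
\end{equation}
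Choose a bounded sequence $\cY^n\in\mathscr{D}$ converging almost surely to $\cX$. If $\varrho_a$ is continuous from above, then $\varrho_a(\cY^n)\leq\varrho_a(\sup_{k\geq n}\cY^k)\to\varrho_a(\cX)$, and \eqref{eq:simple} follows.

Suppose instead that $\varrho_a$ is law invariant under a non-atomic $\QQ_a\sim\PP$. Take an integer $M>\|\cX\|$ and rationals $\eps>0$ and $c$ with $\esssup\cX-\eps<c<\esssup\cX$. The events $S_n=\bigcup_{k\geq n}\{\cY^k>\cX+\eps\}$ form a vanishing sequence, and
\[
\mathcal{Z}^n:=(\cY^n-\eps)\wedge c\leq\cX+(c-\cX)_+\one_{S_n},\qquad\mathcal{Z}^n\to\cX-\eps.
\]
By Lemma \ref{lem:trade}, for each $N$ there are disjoint $T_1,\dots,T_N\in\mathscr{F}_0$ with $\varrho_a(\mathcal{Z}^n-2M\one_{T_j})\leq\varrho_a(\cX)$ for all $j$ and all large $n$. Some $j$ has $\QQ(T_j)\leq1/N$. Since $\mathcal{Z}^n-2M\one_{T_j}\in\mathscr{D}$, this proves \eqref{eq:simple} up to an error of $\eps+2M/N$, which is arbitrarily small.
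\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Measurability follows from Lemma \ref{lem:countable}. Since $V\not\equiv+\infty$, there is an acceptable allocation $Y^0$. Every acceptable $X$ satisfies $\EE^{\QQ}(X_a)\leq\varrho_a^*(\QQ)$ almost everywhere, so $V^*(\QQ)\leq\int_A\varrho_a^*(\QQ)\,\mu(da)$.

Conversely, consider $Y^0_a$ together with those $Y^k_a$ for which $1\leq k\leq n$ and $\|Y^k_a\|\leq n$. Let $X^n_a$ be the first of these with largest $\QQ$-expectation. Then $X^n$ is acceptable, and $\EE^{\QQ}(Y^0_a)\leq\EE^{\QQ}(X^n_a)\uparrow\varrho_a^*(\QQ)$ almost everywhere. Monotone convergence gives the reverse inequality.
\end{proof}

\end{document}
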